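\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\res}{\mathbf{r}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Pp}{\mathbf{P}^{\bot}}

\begin{document}

\title{Tight Bounds for Orthogonal Least Squares\\ with Extra Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the restricted isometry condition for orthogonal least squares (OLS) can be relaxed when the algorithm may run for more than $K$ iterations. For all $1\le s\le K$, the threshold on $\delta_{K+s}$ below which OLS recovers every $K$-sparse vector in fewer than $K+s$ iterations is, up to absolute constants,
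$$
\frac{\pi}{\ln (s+1)}\sqrt{\frac{s}{K}}+\frac{s}{K}.
$$
For unit-norm columns, this expression is asymptotically exact when $s\to\infty$, $s/K\to0$ and one of its terms dominates. In particular, $(1+\epsilon)K$ iterations suffice under an isometry constant that depends only on $\epsilon$, whereas earlier uniform guarantees with a constant independent of $K$ need about $2.8K$. The sufficient condition also holds for orthogonal matching pursuit. For $K$ iterations, we find the exact threshold on $\delta_{K+1}$ for matrices whose columns are not normalized.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{O}{rthogonal} least squares (OLS) builds a sparse representation one column at a time, always taking the column that improves the least squares fit the most~\cite{chen,rebollo}. We study it for the model
\begin{equation}\label{e:model}
\y=\A\x,
\end{equation}
in which $\A\in\mathbb{R}^{m\times n}$ is known and $\x\in\mathbb{R}^n$ is $K$-sparse, that is, has no more than $K$ nonzero entries. The algorithm is listed in Table~\ref{t:ols}. We say that it recovers $\x$ within $N$ iterations if it stops at some $k\le N$ with $\x^k=\x$. Orthogonal matching pursuit (OMP)~\cite{pati} is the same procedure, except that the new index maximizes $|\langle\A_i,\res^k\rangle|$.

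\begin{table}[h]
\centering
\caption{The OLS Algorithm}\label{t:ols}
\begin{tabular}{ll}
\hline
\textbf{Input} & $\A$ and $\y$.\\
\textbf{Initialize} & $k=0$, $T^0=\emptyset$, $\x^0=\mb{0}$, $\res^0=\y$.\\
\textbf{While} $\res^k\ne\mb{0}$ & Let $t^{k+1}$ be the smallest $i\notin T^k$ that minimizes $\|\Pp_{T^k\cup\{i\}}\y\|_2$;\\
& put $T^{k+1}=T^k\cup\{t^{k+1}\}$;\\
& let $\x^{k+1}$ minimize $\|\y-\A\mb{u}\|_2$ over $\mb{u}$ supported in $T^{k+1}$;\\
& put $\res^{k+1}=\y-\A\x^{k+1}$ and increase $k$ by one.\\
\textbf{Output} & $\x^k$.\\
\hline
\end{tabular}
\end{table}

Guarantees for both algorithms are usually phrased through the restricted isometry property (RIP)~\cite{candes}. The isometry constant $\delta_K$ of $\A$ is the least $\delta\ge0$ for which every $K$-sparse $\mb{u}$ obeys
\[
(1-\delta)\|\mb{u}\|_2^2\le\|\A\mb{u}\|_2^2\le(1+\delta)\|\mb{u}\|_2^2 .
\]
Wen, Wang and Zhang~\cite[Theorem 1]{wwz} proved that, for unit-norm columns, OLS recovers $\x$ in $K$ iterations if $\delta_{K+1}<1/\sqrt{K+1}$. Kim, Wang and Shim~\cite{kws,kwsj} later found the exact threshold in that setting:
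\begin{equation}\label{e:CK}
\delta_{K+1}<C_K,\qquad C_1=1,\quad C_2=\tfrac23,\quad C_3=\tfrac47,\quad C_K=\tfrac1{\sqrt K}\ \ (K\ge4).
\end{equation}
The bound $C_K$ itself therefore cannot be raised. One can, however, allow more iterations or drop the normalization. Both questions are raised in~\cite[Section IV]{wwz}, and we address both.

With many more iterations, an isometry constant independent of $K$ is known to suffice. Zhang~\cite{zhang} showed this for $30K$ iterations of OMP, and Foucart~\cite{foucart} for $12K$ iterations of OLS. The count was lowered to $\lceil2.8K\rceil$ by Wang and Shim~\cite{ws} for OMP and by Li, Zhang, Wen and Li~\cite{lzwl} for OLS. Livshitz and Temlyakov~\cite{lt} reached $(1+\epsilon)K$ iterations of OMP for special signals, such as those with random nonzero entries or with entries of equal magnitude.

Our main result applies to every signal and every number of extra iterations. Put
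\[
\Lambda_1=1,\qquad \Lambda_s=2+\frac{\ln s}{\pi}\quad(s\ge2).
\]

\begin{theorem}\label{thm:suff}
Let $K,s\ge1$ be integers and let $\A$ satisfy $\delta:=\delta_{K+s}<1$. Put $\nu=\max_i\|\A_i\|_2^2$ and
\begin{equation}\label{e:gamma}
\gamma=\frac{\nu}{1-\delta}\,\min\left\{4,\ \frac{1}{(1-\delta^{4/3})^{3}}\right\}.
\end{equation}
Suppose that
\begin{equation}\label{e:cond}
\min\left\{\gamma-1,\ \frac{\gamma\Lambda_s^2\delta^2}{(1-\delta)^2}\right\}<\frac sK .
\end{equation}
Then, for every $K$-sparse $\x$, OLS selects at most $s-1$ indices outside the support of $\x$ and recovers $\x$ within $K+s-1$ iterations. The same holds for OMP, and for any way of breaking ties.
\end{theorem}

Note that $\nu=1$ for unit-norm columns, and $\nu\le1+\delta$ always. Hence $\gamma\to1$ as $\delta\to0$. Taking $s=\lfloor\epsilon K\rfloor+1$, we see that $(1+\epsilon)K$ iterations suffice once $\delta_{K+s}$ is below a positive constant depending only on $\epsilon$. The constants are moderate. Without any normalization, $\delta_{2K}\le1/6$ gives $\gamma<2$ and recovery in fewer than $2K$ iterations, while $\delta_{5K}\le1/3$ gives recovery in fewer than $5K$. In comparison, \cite{ws} needs $\lceil2.8K\rceil$ iterations at $\delta_{\lceil3.8K\rceil}\le2\cdot10^{-5}$, and $\lceil15.4K\rceil$ iterations at $\delta_{\lfloor16.4K\rfloor}\le1/3$.

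The next theorem shows that neither term of \eqref{e:cond} can be essentially improved.

\begin{theorem}\label{thm:nec}
Let $K,s,L,M$ be positive integers with $K\ge M(s+L)$, and put $Z=\sum_{d=2}^{L+1}1/d$. There are a $K$-sparse vector $\x$ and a matrix $\A$ with unit-norm columns and
\begin{equation}\label{e:nec}
\delta_{K+s}\le\frac{\pi}{Z\sqrt M}+\frac{(1+3/Z)^2}{M}+\frac{6}{M^{3/2}}
\end{equation}
such that OLS does not recover $\x$ within $K+s-1$ iterations.
\end{theorem}

To compare the two theorems, let $\delta^*(K,s)$ be the largest number in $[0,1]$ with the following property: for every matrix with unit-norm columns and $\delta_{K+s}<\delta^*(K,s)$, OLS recovers all $K$-sparse vectors within $K+s-1$ iterations. The works~\cite{wwz,kws} treat $s=1$, where $\delta^*(K,1)=C_K$.

\begin{corollary}\label{cor}
Put $\xi=\pi\sqrt{s/K}/\ln(s+1)$ and $\eta=s/K$.
\begin{enumerate}[i)]
\item There are absolute constants $c,C>0$ such that, for all $1\le s\le K$,
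\[
c\,(\xi+\eta)\le\delta^*(K,s)\le C\,(\xi+\eta).
\]
\item If $s\to\infty$ and $s/K\to0$, then
\[
(1-o(1))\max\{\xi,\eta\}\le\delta^*(K,s)\le(1+o(1))(\xi+\eta).
\]
In this limit, therefore,
\[
\delta^*(K,s)\sim
\begin{cases}
\dfrac{\pi}{\ln s}\sqrt{\dfrac sK}&\text{if }s(\ln s)^2/K\to0,\\[3mm]
\dfrac sK&\text{if }s(\ln s)^2/K\to\infty.
\end{cases}
\]
\end{enumerate}
\end{corollary}

Our last result concerns $K$ iterations and columns of arbitrary norm.

\begin{theorem}\label{thm:general}
If a matrix $\A$, not necessarily normalized, satisfies
\begin{equation}\label{e:theta}
\delta_{K+1}<\theta_K:=\frac{2\sqrt{K-1}+1}{2K-1+2\sqrt{K-1}},
\end{equation}
then OLS selects only support indices and recovers every $K$-sparse vector within $K$ iterations. Conversely, for every $K\ge2$ and $\delta\in[\theta_K,1)$, there are a matrix with $\delta_{K+1}=\delta$ and a $K$-sparse vector that OLS does not recover within $K$ iterations.
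\end{theorem}

Since $1/\theta_K=\sqrt{K-1}+\frac12+1/(4\sqrt{K-1}+2)$, the threshold is asymptotically twice the bound $1/(2\sqrt{K+1}+1)$ of \cite[Corollary 2]{wwz}. A sufficient condition for unnormalized matrices also appears in~\cite{kwsj}, but we know of no earlier determination of the exact threshold. For $K\ge3$ we have $\theta_K<1/\sqrt{K+1}$, so the normalization in \cite[Theorem 1]{wwz} cannot simply be deleted.

Section~\ref{sec:pre} collects the tools, Section~\ref{sec:main} proves the results above, and Section~\ref{sec:dis} describes what remains open. The longer computations are in the appendices.

\section{Preliminaries}\label{sec:pre}

We write $T$ for the support of $\x$ and call an index \emph{wrong} if it is not in $T$. The $i$-th column of $\A$ is $\A_i$, and $\A_S$ consists of the columns indexed by $S$. The orthogonal projector onto their span is $\mb{P}_S$, and $\Pp_S=\I-\mb{P}_S$. The vector $\x_S$ agrees with $\x$ on $S$ and vanishes elsewhere, and $\mb{1}_S$ is the indicator vector of $S$. A prime denotes transposition, and $\|\cdot\|$ is the spectral norm.

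\subsection{Observations}

The residual is $\res^k=\Pp_{T^k}\y=\Pp_{T^k}\A\x_{T\setminus T^k}$. We follow two quantities along the run:
\begin{equation}\label{e:Ec}
E_k=\|\res^k\|_2^2,\qquad c_k=\max_{i\in T}|\langle\A_i,\res^k\rangle| .
\end{equation}
Because
\begin{equation}\label{e:Eid}
E_k=\sum_{i\in T\setminus T^k}x_i\langle\A_i,\res^k\rangle,
\end{equation}
we have $c_k>0$ whenever $\res^k\ne\mb{0}$.

Let $i\notin T^k$ satisfy $\Pp_{T^k}\A_i\ne\mb{0}$, as will always be the case below. Adding $i$ enlarges the span by the direction $\Pp_{T^k}\A_i$, so it lowers the residual power by
\begin{equation}\label{e:gain}
g_k(i)=\frac{\langle\A_i,\res^k\rangle^2}{\|\Pp_{T^k}\A_i\|_2^2}.
\end{equation}
OLS thus maximizes $g_k$~\cite{rebollo}. The following standard consequence (cf.~\cite{foucart,ws}) is all that Theorem~\ref{thm:suff} uses about the selection rule.

\begin{proposition}\label{p:gain}
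Each iteration of OLS or OMP satisfies
\begin{equation}\label{e:drop}
E_k-E_{k+1}\ge c_k^2/\nu .
\end{equation}
\end{proposition}
\begin{proof}
The index $i$ that OMP would choose has $|\langle\A_i,\res^k\rangle|\ge c_k$ and $\|\Pp_{T^k}\A_i\|_2^2\le\nu$, so $g_k(i)\ge c_k^2/\nu$. The index chosen by OLS gains at least as much.
\end{proof}

\subsection{Lemmas}

In Lemmas~\ref{l:proj}--\ref{l:energy}, $\A$ is a matrix with $N$ columns such that, for some $\delta\in[0,1)$,
\begin{equation}\label{e:spec}
(1-\delta)\I\preceq\A'\A\preceq(1+\delta)\I .
\end{equation}
They will be applied to submatrices of the sampling matrix. The first two are known.

\begin{lemma}[{\cite[Lemma 1]{lswl}}]\label{l:proj}
If $\mb{u}$ vanishes on $S$, then $(1-\delta)\|\mb{u}\|_2^2\le\|\Pp_S\A\mb{u}\|_2^2\le(1+\delta)\|\mb{u}\|_2^2$.
\end{lemma}

\begin{lemma}[{Wielandt's inequality; cf.~\cite[Lemma 2.1]{cw}, \cite[Lemma 3]{wwz}}]\label{l:angle}
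If $\mb{u}$ vanishes on $S$, then $\|\mb{P}_S\A\mb{u}\|_2\le\delta\|\A\mb{u}\|_2$.
\end{lemma}
\begin{proof}
Let $\|\A\mb{u}\|_2=\|\A\mb{v}\|_2=1$ with $\mb{v}$ supported in $S$, and put $t=\langle\A\mb{u},\A\mb{v}\rangle$. The vectors $\mb{u}\pm\mb{v}$ have equal norms, and $\|\A(\mb{u}\pm\mb{v})\|_2^2=2\pm2t$. So \eqref{e:spec} gives $(1-\delta)(1+t)\le(1+\delta)(1-t)$, that is, $t\le\delta$. Now maximize over $\mb{v}$.
\end{proof}

The next lemma is the main new ingredient. It bounds the total decrease of the residual power when each step is measured against the smallest correlation seen so far. The order of the columns need not be greedy.

\begin{lemma}\label{l:energy}
Let $\delta>0$. Let $\emptyset=T^0\subset\dots\subset T^N=\{1,\dots,N\}$, and suppose that $\res^k=\Pp_{T^k}\A\x$ is nonzero for $k<N$. Define $E_k,c_k$ by \eqref{e:Ec}, and put $\mu_k=\min_{j\le k}c_j$. Then
\begin{equation}\label{e:energy}
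\Sigma:=\sum_{k=0}^{N-1}\frac{E_k-E_{k+1}}{\mu_k^2}\le\frac{|T|}{1-\delta}\,\min\left\{4,\ \frac1{(1-\delta^{4/3})^3}\right\}.
\end{equation}
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:energy}.
\end{proof}

\begin{remark}
If the columns are orthonormal and the order is greedy, every term of $\Sigma$ equals one and $\Sigma=|T|$. Thus \eqref{e:energy} becomes an equality in the limit $\delta\to0$.
\end{remark}

The final lemma is a weighted form of the classical bound for triangular truncation~\cite{kp,acn,mathias}.

\begin{lemma}\label{l:tri}
Let $\mb{B}\in\mathbb{R}^{s\times s}$ and $\omega_1\ge\dots\ge\omega_s>0$. Define $\widetilde B_{pq}=B_{pq}\,\omega_q/\omega_p$ for $q\ge p$, and $\widetilde B_{pq}=0$ for $q<p$. Then $\|\widetilde{\mb{B}}\|\le\Lambda_s\|\mb{B}\|$.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:tri}.
\end{proof}

\section{Main Analysis}\label{sec:main}

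\subsection{Connection to Existing Analyses}

The arguments in~\cite{wwz,kws}, like that of Mo~\cite{mo} for OMP, show at each iteration that some support index beats all wrong ones. They say nothing once a wrong index has been taken. Theorem~\ref{thm:general} is proved on the same pattern. The difference is that we bound the sum of the squared norms of the projected support columns, rather than each norm separately, and this makes the comparison exact.

The arguments in~\cite{zhang,foucart,ws} tolerate wrong indices. They split the support into groups of geometrically growing size, show that a batch of iterations captures a number of support indices proportional to its length, and proceed by induction. The proportion stays below one even when $\delta=0$, which leads to the limit $4\ln2\approx2.8$ in~\cite{ws}. We start from the same inequality \eqref{e:drop}, but group the iterations by the size of $c_k$ and sum over all groups at once. This is Lemma~\ref{l:energy}, which loses nothing as $\delta\to0$.

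The logarithm in Theorem~\ref{thm:suff} arises because the $s$ wrong columns are tested against $s$ different residuals, which are the tails of one orthogonal series. This is the situation of the Rademacher--Menshov theorem, whose link with triangular truncation is classical~\cite{kp}. Our counterexample likewise borrows the kernel $1/(q-p)$ used to show that those results are sharp. The additional work is to make OLS follow the intended order.

\subsection{Proof of Theorem~\ref{thm:suff}}

Suppose first that the algorithm selects at most $s-1$ wrong indices. Then it stops at some $k\le K+s-1$, with $\A(\x-\x^k)=\mb{0}$. The vector $\x-\x^k$ is $(K+s-1)$-sparse and $\delta<1$, so $\x^k=\x$.

It remains to rule out $s$ wrong selections. Suppose they occur, and let $j_1,\dots,j_s$ be the first $s$ wrong indices, with $j_p=t^{k_p+1}$ and $k_1<\dots<k_s$. Delete all columns outside $T\cup\{j_1,\dots,j_s\}$, and call the remaining matrix $\A$ again. It has $N=|T|+s$ columns and satisfies \eqref{e:spec}. If $\delta=0$, replace $\delta$ by a positive number small enough to preserve \eqref{e:cond}.

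Keep the original run up to the selection of $j_s$, and continue it with OLS on the remaining columns. By Lemma~\ref{l:proj}, $\res^k=\mb{0}$ if and only if $T\subset T^k$. Since $\res^{k_s}\ne\mb{0}$, some index of $T$ is still missing when $j_s$ is selected. The completed run therefore has exactly $N$ iterations, all of which satisfy \eqref{e:drop}. Lemma~\ref{l:energy} applies to it and gives
\begin{equation}\label{e:Sigma}
\nu\Sigma\le\gamma|T| .
\end{equation}
The following proposition contradicts \eqref{e:cond}, and so proves the theorem.

\begin{proposition}\label{p:count}
For the run just described,
\[
\frac sK\le\gamma-1\qquad\text{and}\qquad\frac sK\le\frac{\gamma\Lambda_s^2\delta^2}{(1-\delta)^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{e:drop} and $c_k\ge\mu_k$, each term of $\nu\Sigma$ is at least one. Hence $|T|+s=N\le\gamma|T|$, and $s/K\le s/|T|\le\gamma-1$.

For the second bound, set $k_{s+1}=N$ and $\mb{z}^k=\x-\x^k$, so that $\res^k=\A\mb{z}^k$ and $\mb{z}^N=\mb{0}$. For $1\le q\le s$, define
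\[
\mb{d}_q=\mb{z}^{k_q}-\mb{z}^{k_{q+1}},\qquad \sigma_q=\|\A\mb{d}_q\|_2,\qquad \omega_q=\mu_{k_q}.
\]
The vectors $\A\mb{d}_q=(\mb{P}_{T^{k_{q+1}}}-\mb{P}_{T^{k_q}})\y$ are pairwise orthogonal, and $\sigma_q^2=E_{k_q}-E_{k_{q+1}}>0$. Since $\mu_k$ is nonincreasing, the vector $\mb{w}=(\sigma_q/\omega_q)_{q\le s}$ satisfies
\begin{equation}\label{e:w}
\|\mb{w}\|_2^2\le\Sigma .
\end{equation}

Let $B_{pq}$ be the $j_p$-th entry of $(\A'\A-\I)\mb{d}_q/\sigma_q$. For $\mb{a}\in\mathbb{R}^s$, the vector $\mb{v}=\sum_qa_q\mb{d}_q/\sigma_q$ has $\|\A\mb{v}\|_2=\|\mb{a}\|_2$, and $\mb{Ba}$ is a subvector of $(\A'\A-\I)\mb{v}$. By \eqref{e:spec},
\begin{equation}\label{e:B}
\|\mb{B}\|\le\frac{\delta}{\sqrt{1-\delta}} .
\end{equation}

The vector $\mb{z}^{k_p}=\sum_{q\ge p}\mb{d}_q$ is supported in $T\cup T^{k_p}$, so its $j_p$-th entry is zero. Consequently, with $\widetilde{\mb{B}}$ as in Lemma~\ref{l:tri},
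\[
\langle\A_{j_p},\res^{k_p}\rangle=\big((\A'\A-\I)\mb{z}^{k_p}\big)_{j_p}=\sum_{q\ge p}B_{pq}\sigma_q=\omega_p(\widetilde{\mb{B}}\mb{w})_p .
\]
On the other hand, \eqref{e:gain}, Lemma~\ref{l:proj} and \eqref{e:drop} give
\[
\langle\A_{j_p},\res^{k_p}\rangle^2=\|\Pp_{T^{k_p}}\A_{j_p}\|_2^2\,(E_{k_p}-E_{k_p+1})\ge\frac{(1-\delta)\,\omega_p^2}{\nu}.
\]
Divide by $\omega_p^2$ and sum over $p$. By Lemma~\ref{l:tri}, \eqref{e:w} and \eqref{e:B},
\[
\frac{(1-\delta)s}{\nu}\le\|\widetilde{\mb{B}}\mb{w}\|_2^2\le\frac{\Lambda_s^2\delta^2}{1-\delta}\,\Sigma .
\]
The second bound now follows from \eqref{e:Sigma} and $|T|\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

We use an upper triangular matrix, for which all projections along the run are coordinate projections.

\begin{example}\label{ex:main}
Put
\[
h_d=\frac1Z\left(\frac1d-\frac1{L+1}\right)\quad(1\le d\le L),
\]
and $h_d=0$ for all other integers $d$. Then $h_d\ge0$ and $\sum_dh_d=1$. Let $N=K+s$, and divide $1,\dots,N$, in increasing order, into
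\[
w_1,\ S_1,\ w_2,\ S_2,\ \dots,\ w_s,\ S_s,\ S_{s+1},\ \dots,\ S_{s+L},\ S_*.
\]
Here each $w_p$ is a single index, each $S_p$ has $M$ indices, and $S_*$ holds the remaining $K-M(s+L)$ indices. Let $W=\{w_1,\dots,w_s\}$, and let $T$ be its complement, so that $|T|=K$.

Define an upper triangular $N\times N$ matrix $\mb{R}$ as follows. On the diagonal, $R_{ii}=1+1/M$ for $i\in S_1\cup\dots\cup S_s$, and $R_{ii}=1$ otherwise. For $1\le p\le s$, $p<q\le s+L$, $i\in S_p$ and $j\in S_q$, set
\[
R_{w_p,j}=\frac{h_{q-p}}{M},\qquad R_{ij}=-\frac{h_{q-p}}{M^2},\qquad\text{and, if } q\le s,\quad R_{i,w_q}=-\frac{h_{q-p}}{M}.
\]
All other entries are zero. Let $\mb{D}$ be the diagonal matrix of column norms of $\mb{R}$, and take
\[
\A=\mb{R}\mb{D}^{-1},\qquad\x=\mb{D}\mb{1}_T .
\]
\end{example}

Every entry of $\y=\mb{R}\mb{1}_T$ equals one. Indeed, row $w_p$ gives $\sum_dh_d=1$, a row in $S_p$ with $p\le s$ gives $1+1/M-\sum_dh_d/M=1$, and the other rows contain only their diagonal entry.

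We claim that OLS selects $1,2,\dots,N$ in this order. Suppose that it has selected $1,\dots,t-1$. These columns span the first $t-1$ coordinate vectors, so the residual is $\mb{1}_{\{t,\dots,N\}}$. Scaling a column does not change \eqref{e:gain}. For $j\ge t$ we therefore have
\[
g_{t-1}(j)=\frac{(R_{jj}+\tau)^2}{R_{jj}^2+\sum_{i=t}^{j-1}R_{ij}^2},\qquad\text{where }\tau=\sum_{i=t}^{j-1}R_{ij}.
\]
We check that $-1\le\tau\le0$.
\begin{itemize}
\item If $j\in W$, the off-diagonal entries of column $j$ are nonpositive, and their sum is at least $-\sum_dh_d=-1$.
\item If $j\in S_q$, the off-diagonal entries of column $j$ in each group of rows $\{w_p\}\cup S_p$ sum to zero, and only the first of them can be positive. So only a group with $t\in S_p$ contributes to $\tau$, and its contribution lies in $[-1/M,0]$.
\item If $j\in S_*$, then $\tau=0$.
\end{itemize}
Since $R_{jj}\ge1$, it follows that $g_{t-1}(j)\le1=g_{t-1}(t)$, and OLS selects $t$. This proves the claim. In particular, the residual is still nonzero after $N-1=K+s-1$ iterations. The next proposition completes the proof.

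\begin{proposition}\label{p:ric}
In Example~\ref{ex:main}, $\|\A'\A-\I\|$ is at most the right-hand side of \eqref{e:nec}.
\end{proposition}
\begin{proof}
The proof is given in Appendix~\ref{app:ric}.
\end{proof}

\begin{remark}
The tie-breaking rule is not essential. A tie between $t$ and $j>t$ occurs only if $R_{ij}=0$ for all $t\le i<j$. Multiply row $i$ of $\mb{R}$ by $\zeta^i$, where $\zeta<1$ is close to one. Each tie becomes $g_{t-1}(j)=\zeta^{2j}<\zeta^{2t}=g_{t-1}(t)$, the strict inequalities persist, and the isometry constant changes arbitrarily little.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}

For the lower bounds, take $\nu=1$ and $\delta\le1/2$. Then $\gamma=1+\delta+O(\delta^{4/3})$, and \eqref{e:cond} holds as soon as one of two inequalities of the form
\[
\delta+O(\delta^{4/3})<\frac sK\qquad\text{or}\qquad(1+O(\delta))\,\delta<\frac1{\Lambda_s}\sqrt{\frac sK}
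\]
is satisfied. For $s\le K$, both $\xi$ and $\eta$ are bounded, and $\Lambda_s=O(\ln(s+1))$. This gives the lower bound in i). In the limit of ii), we have $\xi,\eta\to0$ and $\Lambda_s\sim\ln(s+1)/\pi$, which gives the lower bound there.

For the upper bounds, first note that $\delta^*(K,s)\le1\le2\eta$ if $K<2s$. If $K\ge2s$, apply Theorem~\ref{thm:nec} with
\[
L=\left\lceil\frac{s}{\ln(s+2)}\right\rceil\le s,\qquad M=\left\lfloor\frac K{s+L}\right\rfloor\ge\max\left\{1,\frac K{4s}\right\}.
\]
We have $Z\ge1/2$, and $Z\sim\ln s$ as $s\to\infty$, so $Z/\ln(s+1)$ is bounded away from zero. The right-hand side of \eqref{e:nec} is thus $O(\xi+\eta)$. In the limit of ii), $L=o(s)$ and $M\sim K/s\to\infty$, so it is $(1+o(1))(\xi+\eta)$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Write $\delta=\delta_{K+1}$, $\alpha=1-\delta$ and $\beta=1+\delta$. For $\delta<1$, condition \eqref{e:theta} is equivalent to
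\begin{equation}\label{e:kappa}
(K-1)\big(\sqrt\beta-\sqrt\alpha\big)^2<\alpha .
\end{equation}
Indeed, both hold when $K=1$, and for $K\ge2$ both say that $\sqrt{\beta/\alpha}<1+1/\sqrt{K-1}$.

Assume \eqref{e:kappa}, and suppose that $T^k$ is a proper subset of $T$. We show that $t^{k+1}\in T$, which proves sufficiency by induction. Let $U=T\setminus T^k$ and $\mb{\Phi}=\Pp_{T^k}\A$. Scale $\x$ so that $\|\x_U\|_2=1$, and put $a=E_k=\|\mb{\Phi}\x_U\|_2^2$.

We first consider the support indices. By \eqref{e:Eid} and the Cauchy--Schwarz inequality, $\sum_{i\in U}\langle\A_i,\res^k\rangle^2\ge a^2$. Computing the trace of $\mb{\Phi}_U'\mb{\Phi}_U$ in an orthonormal basis that contains $\x_U$, and using Lemma~\ref{l:proj}, we get $\sum_{i\in U}\|\mb{\Phi}_i\|_2^2\le a+(K-1)\beta$. Hence some $i\in U$ has $g_k(i)\ge a^2/(a+(K-1)\beta)$, that is,
\begin{equation}\label{e:right}
E_k-g_k(i)\le\frac{a(K-1)\beta}{a+(K-1)\beta}.
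\end{equation}

Next let $j\notin T$, and let
\[
\mb{Q}=\begin{bmatrix}a&b\\b&d\end{bmatrix}
\]
be the Gram matrix of $\mb{\Phi}\x_U$ and $\mb{\Phi}_j$. Then $g_k(j)=b^2/d$, and by Lemma~\ref{l:proj} the eigenvalues of $\mb{Q}$ lie in $[\alpha,\beta]$. As in the usual proof of the Kantorovich inequality, $\lambda+\alpha\beta/\lambda\le\alpha+\beta=2$ on this interval, so $\mb{Q}+\alpha\beta\mb{Q}^{-1}\preceq2\I$. The upper left entry gives $a+\alpha\beta/(a-b^2/d)\le2$, that is,
\begin{equation}\label{e:wrong}
E_k-g_k(j)\ge\frac{\alpha\beta}{2-a}.
\end{equation}
After clearing denominators, the right-hand side of \eqref{e:right} is smaller than that of \eqref{e:wrong} if and only if
\begin{equation}\label{e:compare}
(K-1)\left(2-a-\frac{\alpha\beta}{a}\right)<\alpha .
\end{equation}
The bracket is at most $2-2\sqrt{\alpha\beta}=(\sqrt\beta-\sqrt\alpha)^2$. So \eqref{e:kappa} implies \eqref{e:compare}, and $g_k(i)>g_k(j)$ for every $j\notin T$, as required.

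For the converse, we make all of these inequalities tight.

\begin{example}
Let $K\ge2$ and $\delta\in[\theta_K,1)$. Take $a=\sqrt{\alpha\beta}$, $d=2-a$ and $b=\sqrt{2a(1-a)}$. Then $\mb{Q}$ has trace $2$ and determinant $\alpha\beta$, so its eigenvalues are $\alpha$ and $\beta$. In $\mathbb{R}^{K+1}$, let $\x=(0,1,\dots,1)'/\sqrt K$ and $\mb{e}_1=(1,0,\dots,0)'$. Let $\mb{G}$ act as $\mb{Q}$ on the plane with orthonormal basis $(\x,\mb{e}_1)$, and as $\beta\I$ on its orthogonal complement. The matrix $\A=\mb{G}^{1/2}$ has $\delta_{K+1}=\delta$.
\end{example}

In this example, every $i\ge2$ has $\langle\A_i,\y\rangle=a/\sqrt K$ and $\|\A_i\|_2^2=(a+(K-1)\beta)/K$. At $k=0$, therefore, \eqref{e:right} is an equality for all $i\in T$. Also, \eqref{e:wrong} is an equality for $j=1$. With $a=\sqrt{\alpha\beta}$, inequality \eqref{e:compare} coincides with \eqref{e:kappa}, which fails. Hence $g_0(1)\ge g_0(i)$ for all $i$, strictly for $i\ge2$ if $\delta>\theta_K$. OLS starts with the wrong index $1$ and cannot collect all of $T$ in $K$ iterations. \qed

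\section{Discussions}\label{sec:dis}

We have found the order of the threshold $\delta^*(K,s)$ throughout $1\le s\le K$, and its leading constant in two regimes. We close with three comments.

First, some constants remain unknown. For fixed $s\ge2$, we determine $\delta^*(K,s)$ only up to an absolute factor. When $s$ is of order $K/(\ln K)^2$, the terms $\xi$ and $\eta$ are comparable, and our two bounds differ asymptotically by a factor of at most two. For $s=1$, Theorem~\ref{thm:suff} gives the sufficient condition $\delta_{K+1}<(1-o(1))/\sqrt K$. This has the right leading term, but the exact conditions \eqref{e:CK} and \eqref{e:theta} are better in that case.

Second, Theorem~\ref{thm:suff} is also informative when $\delta$ is close to one. There it requires about $4\nu K/(1-\delta)$ iterations, without the further factor of order $\ln\frac1{1-\delta}$ that appears in~\cite{zhang,ws}. We have not proved a matching lower bound in that range.

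Finally, our counterexamples are verified for OLS only, although Theorem~\ref{thm:suff} covers OMP as well. All of our results concern the noiseless model \eqref{e:model}. A version of Lemma~\ref{l:energy} for noisy samples would be the natural route to stable recovery in $(1+\epsilon)K$ iterations.

\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{l:energy}}\label{app:energy}

\begin{proof}
Put $\alpha=1-\delta$. Recall that $c_k>0$ for $k<N$, while $c_N=E_N=0$. For $\lambda>0$, let $k(\lambda)$ be the least $k$ with $c_k\le\lambda$. Then
\begin{equation}\label{e:level}
\mu_k\le\lambda\iff k\ge k(\lambda).
\end{equation}

\emph{The bound with the constant $4$.} We have $\mu_k^{-2}=\int_{\mu_k}^\infty2\lambda^{-3}\,d\lambda$. Using \eqref{e:level} and telescoping,
\[
\Sigma=\int_0^\infty2\lambda^{-3}E_{k(\lambda)}\,d\lambda .
\]
Let $k=k(\lambda)$. By \eqref{e:Eid}, $E_k\le\lambda\|\x_{T\setminus T^k}\|_1$. By Lemma~\ref{l:proj}, $E_k\ge\alpha\|\x_{T\setminus T^k}\|_2^2$. Hence
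\[
E_{k(\lambda)}=2E_k-E_k\le\sum_{i\in T}\max\{2\lambda|x_i|-\alpha x_i^2,\ 0\}.
\]
For each $i\in T$,
\[
\int_{\alpha|x_i|/2}^\infty2\lambda^{-3}\big(2\lambda|x_i|-\alpha x_i^2\big)\,d\lambda=\frac8\alpha-\frac4\alpha=\frac4\alpha .
\]
Therefore $\Sigma\le4|T|/\alpha$.

\emph{The other bound.} Put $\rho=1-\delta^{4/3}\in(0,1)$. For $\ell\in\mathbb{Z}$, define
\[
\kappa_\ell=k(\rho^{\ell/2}),\qquad U_\ell=T\setminus T^{\kappa_\ell},\qquad\mb{f}_\ell=\A\x_{U_\ell},\qquad n_\ell=|U_\ell\setminus U_{\ell+1}| .
\]
The sequence $\kappa_\ell$ is nondecreasing. It equals $0$ for all sufficiently negative $\ell$, and $N$ for all sufficiently large $\ell$. Thus $\sum_\ell n_\ell=|T|$, and
\[
F:=\sum_{\ell\in\mathbb{Z}}\rho^{-\ell}\|\mb{f}_\ell\|_2^2
\]
is finite, as are the other series below.

If $\kappa_\ell\le k<\kappa_{\ell+1}$, then $\mu_k^2>\rho^{\ell+1}$ by \eqref{e:level}. Moreover, $\res^{\kappa_\ell}$ is a projection of $\mb{f}_\ell$, so $E_{\kappa_\ell}\le\|\mb{f}_\ell\|_2^2$. It follows that
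\begin{equation}\label{e:SF}
\Sigma\le\sum_\ell\rho^{-\ell-1}\big(E_{\kappa_\ell}-E_{\kappa_{\ell+1}}\big)=\frac{1-\rho}{\rho}\sum_\ell\rho^{-\ell}E_{\kappa_\ell}\le\frac{1-\rho}{\rho}F .
\end{equation}

To bound $F$, fix $\ell$, and write $\mb{u}=\x_{U_\ell\setminus U_{\ell+1}}$ and $\mb{P}=\mb{P}_{T^{\kappa_\ell}}$. Then $\mb{f}_{\ell+1}=\mb{f}_\ell-\A\mb{u}$ and $\mb{f}_\ell=\res^{\kappa_\ell}+\mb{P}\mb{f}_\ell$. Both $\mb{u}$ and $\x_{U_\ell}$ vanish on $T^{\kappa_\ell}$, so Lemma~\ref{l:angle} applies to each of them. Together with $c_{\kappa_\ell}\le\rho^{\ell/2}$, this yields
\[
\langle\A\mb{u},\mb{f}_\ell\rangle=\langle\A\mb{u},\res^{\kappa_\ell}\rangle+\langle\mb{P}\A\mb{u},\mb{P}\mb{f}_\ell\rangle
\le\rho^{\ell/2}\|\mb{u}\|_1+\delta^2\|\A\mb{u}\|_2\|\mb{f}_\ell\|_2 .
\]
Since $\|\mb{u}\|_1\le\sqrt{n_\ell/\alpha}\,\|\A\mb{u}\|_2$, the right-hand side is at most $b_\ell\|\A\mb{u}\|_2$, where
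\[
b_\ell=\rho^{\ell/2}\sqrt{n_\ell/\alpha}+\delta^2\|\mb{f}_\ell\|_2 .
\]
Consequently,
\[
\|\mb{f}_\ell\|_2^2-\|\mb{f}_{\ell+1}\|_2^2=2\langle\A\mb{u},\mb{f}_\ell\rangle-\|\A\mb{u}\|_2^2\le2b_\ell\|\A\mb{u}\|_2-\|\A\mb{u}\|_2^2\le b_\ell^2 .
\]
Multiply by $\rho^{-\ell}$ and sum over $\ell$. The left-hand side sums to $(1-\rho)F$, and Minkowski's inequality gives
\[
\sqrt{(1-\rho)F}\le\sqrt{|T|/\alpha}+\delta^2\sqrt F .
\]
By the choice of $\rho$, we have $\sqrt{1-\rho}-\delta^2=\rho\sqrt{1-\rho}$. Hence $(1-\rho)F\le|T|/(\alpha\rho^2)$, and \eqref{e:SF} gives $\Sigma\le|T|/(\alpha\rho^3)$.
\end{proof}

\section{Proof of Lemma~\ref{l:tri}}\label{app:tri}

\begin{proof}
The case $s=1$ is trivial, so let $s\ge2$. For real numbers $\psi_1,\dots,\psi_s$, multiplying the $(p,q)$ entry of a matrix by $e^{\mathrm{i}(\psi_q-\psi_p)}$ is a conjugation by a diagonal unitary matrix, and so preserves the norm. Since
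\[
e^{-|t|}=\int_{\mathbb{R}}\frac{e^{\mathrm{i}tv}}{\pi(1+v^2)}\,dv,
\]
the matrix $\mb{C}$ with entries $C_{pq}=B_{pq}\,e^{-|\ln\omega_q-\ln\omega_p|}$ is an average of such conjugates of $\mb{B}$. Thus $\|\mb{C}\|\le\|\mb{B}\|$. The upper triangular part of $\mb{C}$ is $\widetilde{\mb{B}}$, so
\[
\widetilde{\mb{B}}=\tfrac12\big(\mb{C}+\operatorname{diag}(\mb{C})+\mb{C}^\circ\big),\qquad C^\circ_{pq}=\operatorname{sgn}(q-p)\,C_{pq}.
\]

Let $\phi_k=(2k-1)\pi/s$ for $1\le k\le s$. For integers $d\ge1$,
\[
\cot(\phi/2)\sin(d\phi)=1+2\sum_{j=1}^{d-1}\cos(j\phi)+\cos(d\phi),
\]
and $\sum_k\cos(j\phi_k)=0$ for $1\le j<s$. Hence
\[
\operatorname{sgn}(d)=\frac1s\sum_{k=1}^s\cot(\phi_k/2)\sin(d\phi_k)\qquad(|d|<s).
\]
Multiplying entries by $\sin((q-p)\phi)$ does not increase the norm, because it is a combination of two of the conjugations above with coefficients of modulus $1/2$. Also,
\[
\frac1s\sum_{k=1}^s|\cot(\phi_k/2)|=\frac2s\sum_{\substack{1\le j<s\\ j\text{ odd}}}\cot\frac{j\pi}{2s}\le\frac4\pi\sum_{\substack{1\le j<s\\ j\text{ odd}}}\frac1j\le\frac{4+2\ln s}{\pi}.
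\]
Therefore $\|\widetilde{\mb{B}}\|\le\big(1+\frac2\pi+\frac{\ln s}\pi\big)\|\mb{C}\|\le\Lambda_s\|\mb{B}\|$.
\end{proof}

\section{Proof of Proposition~\ref{p:ric}}\label{app:ric}

\begin{proof}
Let $\mb{H}$ be the $(s+L)\times(s+L)$ Toeplitz matrix with $H_{pq}=h_{q-p}$, and let $\hat h(\phi)=\sum_dh_de^{\mathrm{i}d\phi}$ be its symbol. Clearly $|\hat h|\le1$. The function $Z\hat h$ is a Fej\'er mean of the integrable function
\[
\sum_{d\ge1}\frac{e^{\mathrm{i}d\phi}}{d}=-\ln\Big(2\sin\frac\phi2\Big)+\mathrm{i}\,\frac{\pi-\phi}{2}\qquad(0<\phi<2\pi).
\]
The Fej\'er kernel is nonnegative and has mean one, so $\operatorname{Re}\hat h\ge-(\ln2)/Z$ and $|\operatorname{Im}\hat h|\le\pi/(2Z)$. The norm of a Toeplitz matrix is at most the supremum of the modulus of its symbol. Hence
\begin{equation}\label{e:H}
\|\mb{H}\|\le1,\qquad\|\mb{H}-\mb{H}'\|\le\frac\pi Z,\qquad\|\I-\mb{H}\|\le1+\frac3Z .
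\end{equation}

The indices in $S_*$ contribute a separate identity block to $\mb{R}$, so we may assume $S_*=\emptyset$. Put $\varepsilon=M^{-1/2}$. Let $\mb{V}$, with rows indexed by $T$, have the orthonormal columns $\varepsilon\mb{1}_{S_1},\dots,\varepsilon\mb{1}_{S_{s+L}}$. Let $\mb{J}$ consist of the first $s$ columns of $\I_{s+L}$, and put $\mb{\Pi}=\mb{J}\mb{J}'$. Let $\mb{\Theta}$ be the coordinate projector of $\mathbb{R}^T$ onto $S_1\cup\dots\cup S_s$. The blocks of $\mb{R}$ are then
\[
\mb{R}_{WW}=\I,\qquad\mb{R}_{WT}=\varepsilon\mb{J}'\mb{H}\mb{V}',\qquad\mb{R}_{TW}=-\varepsilon\mb{V}\mb{H}\mb{J},\qquad\mb{R}_{TT}=\I+\varepsilon^2\mb{X},
\]
where $\mb{X}=\mb{\Theta}-\mb{V}\mb{\Pi}\mb{H}\mb{V}'$ has norm at most $2$. Multiplying out, $\mb{G}=\mb{R}'\mb{R}$ has the blocks
\begin{align*}
\mb{G}_{WW}&=\I+\varepsilon^2\mb{J}'\mb{H}'\mb{H}\mb{J},\\
\mb{G}_{WT}&=\varepsilon\mb{J}'(\mb{H}-\mb{H}')\mb{V}'-\varepsilon^3\mb{J}'\mb{H}'\mb{V}'\mb{X},\\
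\mb{G}_{TT}&=\I+2\varepsilon^2\mb{\Theta}+\varepsilon^2\mb{V}\big[(\I-\mb{H})'\mb{\Pi}(\I-\mb{H})-\mb{\Pi}\big]\mb{V}'+\varepsilon^4\mb{X}'\mb{X}.
\end{align*}

We have $\mb{D}^2=\operatorname{diag}(\mb{G})\succeq\I$, and so
\[
\|\A'\A-\I\|=\|\mb{D}^{-1}(\mb{G}-\mb{D}^2)\mb{D}^{-1}\|\le\|\mb{G}-\mb{D}^2\| .
\]
We bound the blocks of $\mb{G}-\mb{D}^2$ using \eqref{e:H}. We also use that a difference of two positive semidefinite matrices has norm at most the larger of their norms.
\begin{itemize}
\item The $WW$ block is $\varepsilon^2$ times the difference between $\mb{J}'\mb{H}'\mb{H}\mb{J}$ and its diagonal. Its norm is at most $\varepsilon^2$.
\item For $j\in T$, the squares of the off-diagonal entries in column $j$ of $\mb{R}$ sum to at most $(\varepsilon^4+\varepsilon^6)\sum_dh_d^2\le2\varepsilon^4$. Hence $\mb{D}^2_{TT}=\I+2\varepsilon^2\mb{\Theta}+\varepsilon^4\mb{Y}$ with $\mb{0}\preceq\mb{Y}\preceq3\I$. The $TT$ block therefore has norm at most $\varepsilon^2(1+3/Z)^2+4\varepsilon^4$.
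\item The $WT$ block has norm at most $\pi\varepsilon/Z+2\varepsilon^3$.
\end{itemize}
The norm of a symmetric $2\times2$ block matrix is at most the larger norm of its diagonal blocks plus the norm of an off-diagonal block. Since $\varepsilon\le1$, we conclude that
\[
\|\A'\A-\I\|\le\frac{\pi\varepsilon}{Z}+\varepsilon^2\Big(1+\frac3Z\Big)^2+6\varepsilon^3 ,
\]
which is \eqref{e:nec}.
\end{proof}

\end{document}
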